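\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\abs}[1]{\left|#1\right|}
\def\eps{\varepsilon}
\def\phi{\varphi}

\begin{document}
\title[Equivariant expanders of the harmonic map flow]{Equivariant expanders
of the harmonic map flow: a short proof of existence, uniqueness and
multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Germain and Rupflin on
the existence, uniqueness and multiplicity of equivariant selfsimilar solutions
of the harmonic map heat flow. We shoot from a Neumann condition on a small
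sphere instead of from the singular point at the origin. The theorem then
follows from one gradient bound, one explicit barrier and a count of zeros.
One of the hypotheses for uniqueness turns out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The harmonic map heat flow and its expanders}
Let $N$ be a Riemannian manifold, isometrically embedded in a Euclidean space
with second fundamental form $\Gamma$. The harmonic map heat flow is the equation
\begin{equation}\label{HF}
\partial_tu-\Delta u=\Gamma(u)(\nabla u,\nabla u),\qquad
u:\R^d\times[0,\infty)\to N .
\end{equation}
For $d\geq3$ its weak solutions need not be determined by their data, as Coron
\cite{Coron} showed. A natural source of examples is given by the
\emph{expanders} $u(x,t)=v(x/\sqrt t)$, whose data are homogeneous of degree zero.

\subsection{Equivariant setting: the known proof}
For equivariant maps into a rotationally symmetric target, expanders solve a
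scalar ordinary differential equation in $r=\abs x/\sqrt t$, which is singular
at $r=0$. Germain and Rupflin \cite{GR} proved that every equivariant homogeneous
map is the datum of an expander. They showed that this expander is unique if the
equator maps minimise energy and two structural conditions hold, and that data
close to an unstable equator map have arbitrarily many expanders.

Their proof shoots from $r=0$. It solves the singular initial value problem,
compares its solutions with equivariant harmonic maps, whose global behaviour is
described following J\"ager and Kaul \cite{JK}, and studies the jumps of an
intersection number. For uniqueness it classifies the behaviour at $r=0$ of all
solutions of finite energy. Germain, Ghoul and Miura \cite{GGM} follow the same
route for corotational maps into the sphere, and refine the conclusions.

\subsection{Obtained results: a proof which stays away from the origin}
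We prove the same theorem without any of these steps. We prescribe a vanishing
derivative at a small \emph{positive} radius. This is a regular initial value
problem, and its solutions obey a gradient bound which does not depend on the
radius. The three assertions are then obtained as follows.
\begin{itemize}
\item \emph{Existence.} The value at infinity is a continuous and bounded
perturbation of the shooting parameter, so it takes every real value.
\item \emph{Multiplicity.} At a fixed large radius, the Cauchy data of our
solutions trace a curve which starts at the equator. The curve has to wind
whenever it crosses a thick annulus about that point. Each such annulus therefore
contains the Cauchy data of an expander.
\item \emph{Uniqueness.} The difference of two expanders grows at most like
$\abs{\log r}$ at the origin. After division by an explicit barrier it vanishes
at both ends, and the maximum principle applies.
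\end{itemize}
Apart from the formula for the tension field of an equivariant map, we use only
continuous dependence for regular differential equations and Sturm's comparison
theorem. No result of \cite{GR} is assumed. The finer description of the profiles
at $r=0$ and the stability theorems of \cite{GR} are separate results, which we
do not reprove.

\subsection{Related results and sources of the ideas}
Several ingredients are borrowed. The logarithmic variable, in which the equation
becomes a damped pendulum, is classical in this subject, see \cite{JK}. The
divergence form of the equation, the Lyapunov function of
Section~\ref{sec:mult} and the idea of counting crossings of the equator are all
in \cite{GR}. Our barrier merges the two weights used in the comparison principle
\cite[Proposition 5.6]{GR}, and Step 3 of Section~\ref{sec:mult} plays the role of
\cite[Lemma 6.1]{GR}. Truncating a singular boundary value problem is a standard
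device. What is new here, to our knowledge, is the Neumann shooting for this
problem together with the annulus argument, and a uniqueness proof which needs no
classification at the origin.

Parts of the theorem were known to Angenent, Ilmanen and Vel\'azquez, see
\cite{Ilmanen}. Biernat and Bizo\'n \cite{BB} describe the oscillation behind the
multiplicity result by matched asymptotics. For corotational maps into $\Sp^d$
with $d\geq7$, uniqueness among all bounded solutions is proved in \cite{GGM}.
Expanders without symmetry are constructed, under other assumptions, by Deruelle
and Lamm \cite{DL} and by Li \cite{Li}. For the analogous questions for
$v_t=\Delta v+v^p$ we refer to \cite{SW,Naito}.

\section{Statement of the results}

\subsection{Weak solutions}
Throughout, $d\geq3$. The \emph{energy space} consists of the maps $u$ with
$$\nabla u\in L^\infty_{loc}([0,\infty);L^2_{loc}(\R^d)),\qquad
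\partial_tu\in L^2_{loc}(\R^d\times[0,\infty)).$$
Such a map is a \emph{weak solution} of \eqref{HF} if
\begin{equation}\label{weak}
\iint \partial_tu\cdot\xi+\nabla u\cdot\nabla\xi\;dx\,dt=0
\end{equation}
for all bounded fields $\xi(x,t)\in T_{u(x,t)}N$ with $\nabla\xi\in L^2$ and
compact support in $\R^d\times(0,\infty)$. For compact $N$ this is the usual
distributional formulation. Initial data are attained in $L^2_{loc}$.

\subsection{Geometric setting}
The setting is that of \cite{GR}. The target $N^n$ is smooth, without boundary
and rotationally symmetric. In coordinates $(s,\omega)\in\R\times\Sp^{n-1}$ its
metric is $ds^2+g^2(s)\,d\omega^2$, and we write $\Phi(s,\omega)$ for the point
with these coordinates. The zeros of $g$ are the poles, where $\abs{g'}=1$. We set
$G:=gg'$ and assume that $G'$ is bounded and that the zeros of $g'$ are simple.
If $N$ is compact, the coordinate $s$ and the function $g^2$ are periodic.

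We fix a \emph{$k$-eigenmap}, that is, a harmonic map
$\chi:\Sp^{d-1}\to\Sp^{n-1}$ with $\abs{\nabla\chi}^2\equiv k>0$. Maps of the
form $R_\chi h(x):=\Phi(h(\abs x),\chi(x/\abs x))$ are called \emph{equivariant}.
The admissible initial data are
$$u_s(x):=\Phi\big(s,\chi(x/\abs x)\big),\qquad s\in\R .$$
By an \emph{expander with data $u_s$} we mean an equivariant and selfsimilar weak
solution of \eqref{HF} with $u(\cdot,0)=u_s$.

\subsection{Equator maps}
A local maximum $s^\star$ of $g^2$ is called an \emph{equator}, and $u_{s^\star}$
is the corresponding \emph{equator map}. This map is
\emph{$\chi$-energy-minimising} if it has the least Dirichlet energy on the unit
ball among all maps $R_\chi h$ with $h(1)=s^\star$.

\begin{cond}[C1]
For every equator $s^\star$, the minimum of $G'$ between the two local minima of
$g^2$ adjacent to $s^\star$ is attained at $s^\star$.
\end{cond}

\subsection{Existence, uniqueness and multiplicity}
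The main theorem is \cite[Theorem 2.3]{GR}.

\begin{thm}\label{main}
Let $d\geq3$, let $N$ be compact and rotationally symmetric, and let $\chi$ be a
$k$-eigenmap.
\begin{enumerate}
\item[(i)] For every $s\in\R$ there is an expander with data $u_s$.
\item[(ii)] If all equator maps are $\chi$-energy-minimising and (C1) holds, then
this expander is unique.
\item[(iii)] If $s^\star$ is an equator with $-4kG'(s^\star)>(d-2)^2$, then for
every $K\in\N$ there is a neighbourhood $U_K$ of $s^\star$ such that, for each
$s\in U_K$, there are at least $K$ different expanders with data $u_s$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{GR}, part (ii) has the further hypothesis (C2) that $kG'\geq d-1$ at the
positive local minima of $g^2$. We do not need it. Our proof gives uniqueness
whenever $-4kG'\leq(d-2)^2$ on $\R$.
\end{rem}

For completeness we also prove the companion result \cite[Theorem 2.2]{GR}. Here
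the method is that of Germain and Rupflin, up to a change of unknown which
removes the weighted spaces. It is not used for Theorem~\ref{main}.

\begin{thm}\label{companion}
Let $N$ be rotationally symmetric, not necessarily compact. If an equator map
$u_{s^\star}$ is not $\chi$-energy-minimising, there is an expander with data
$u_{s^\star}$ which is not constant in time.
\end{thm}

\subsection*{Notation}
We write $A\lesssim B$ if $A\leq CB$ for some constant $C$. A dot denotes the
derivative in the variable $\tau=\log(\abs x/\sqrt t)$. We put
\begin{gather*}
m:=\tfrac{d-2}2\geq\tfrac12,\qquad F:=\tfrac k2g^2\geq0,\qquad f:=F'=kG,\\
P(\tau):=2m\tau+\tfrac14e^{2\tau},\qquad p:=\dot P=2m+\tfrac12e^{2\tau}\geq1 .
\end{gather*}

\section{Preliminaries}

\subsection{Reduction to an ordinary differential equation}
An equivariant selfsimilar map in the energy space can be written as
\begin{equation}\label{ansatz}
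u(x,t)=\Phi\big(y(\tau),\chi(x/\abs x)\big),\qquad y\in H^1_{loc}(\R).
\end{equation}
The function $y$ is determined by $u$ up to adding a period of the coordinate
$s$. We have
\begin{equation}\label{densities}
\abs{\nabla u}^2=\frac{\dot y^2+2F(y)}{\abs x^2},\qquad
\abs{\partial_tu}=\frac{\abs{\dot y}}{2t}.
\end{equation}

\begin{lemma}\label{reduction}
A map \eqref{ansatz} in the energy space is a weak solution of \eqref{HF} if and
only if
\begin{equation}\label{ODE}
\ddot y+p\,\dot y=f(y)\quad\text{on }\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(\abs x,t)=y(\tau)$. Taking $\xi=\zeta(\abs x,t)\,\partial_s\Phi$ in
\eqref{weak}, with $\zeta\in C_c^\infty((0,\infty)^2)$, gives
$\partial_th=\Delta h-f(h)/\abs x^2$ in distributions for $x\neq0$. This is
\eqref{ODE}, and in particular $y$ is smooth.

Conversely, let $y$ solve \eqref{ODE}. Since $\chi$ is an eigenmap, the part of
$\Delta u-\partial_tu$ tangent to $N$ equals
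$\abs x^{-2}(\ddot y+p\dot y-f(y))\,\partial_s\Phi=0$ for $x\ne0$, by the usual
computation of the tension field \cite{ER}. So \eqref{weak} holds if $\xi$
vanishes near $x=0$. A general $\xi$ is multiplied by a cut-off function which is
$0$ on $B_\eps$ and $1$ outside $B_{2\eps}$. Its gradient has $L^2$ norm
$O(\eps^m)$, so we may let $\eps\to0$.
\end{proof}

As $f$ is Lipschitz, all solutions of \eqref{ODE} are global and depend
continuously on their Cauchy data. We record Liouville's normal form: if
$\ddot w+p\dot w=cw$, then $v=e^{P/2}w$ satisfies
\begin{equation}\label{Liouville}
\ddot v=(c+q)v,\qquad q:=\tfrac14p^2+\tfrac12\dot p .
\end{equation}
The function $q$ increases from $m^2$ at $-\infty$ to $+\infty$ at $+\infty$.

\subsection{A necessary condition for minimality}
Let $s^\star$ be an equator and $w(\tau)=h(e^\tau)-s^\star$. The Dirichlet
energies of $R_\chi h$ and $u_{s^\star}$ on the unit ball differ by a positive
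multiple of
\begin{equation}\label{I}
I(w):=\int_{-\infty}^0\big[\tfrac12\dot w^2+F(s^\star+w)-F(s^\star)\big]
e^{2m\tau}\,d\tau .
\end{equation}

\begin{lemma}\label{stable}
If $u_{s^\star}$ is $\chi$-energy-minimising, then $f'(s^\star)\geq-m^2$.
\end{lemma}

\begin{proof}
Take $w=\eps e^{-m\tau}v$ with $0\ne v\in C_c^\infty((-\infty,0))$. Letting
$\eps\to0$ in $\eps^{-2}I(w)\geq0$ gives
$\int\dot v^2+(m^2+f'(s^\star))v^2\,d\tau\geq0$. Now replace $v$ by
$v(\lambda\,\cdot)$ and let $\lambda\to0^+$.
\end{proof}

\section{Properties of the profile equation}

In this section and the next, $N$ is compact and $M:=\sup\abs f<\infty$.

\subsection{A gradient bound and its consequences}

\begin{lemma}\label{bound}
Let $y$ solve \eqref{ODE}, let $T\in[-\infty,\infty)$, and assume that
$e^P\dot y\to0$ as $\tau\to T$. Then for $\tau>T$
\begin{equation}\label{est}
p\abs{\dot y}\leq2M,\qquad\abs{\ddot y}\leq3M,\qquad
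\int_\tau^\infty\abs{\dot y}\leq2Me^{-2\tau}.
\end{equation}
In particular the limit $y(\infty)$ exists.
\end{lemma}

\begin{proof}
Since $\dot p=2(p-2m)\leq2(p-1)\leq p^2/2$, we have
$\frac{d}{d\tau}(2e^P/p)\geq e^P$. Integrating
$\frac{d}{d\tau}(e^P\dot y)=e^Pf(y)$ thus yields
$$e^P\abs{\dot y}\leq M\int_T^\tau e^P\leq2Me^P/p .$$
The other two estimates follow from \eqref{ODE} and from $1/p\leq2e^{-2\tau}$.
\end{proof}

We call a solution of \eqref{ODE} a \emph{profile} if $p\abs{\dot y}\leq2M$ on
all of $\R$.

\begin{lemma}\label{profiles}
Formula \eqref{ansatz} defines a bijection between the profiles with
$y(\infty)=s$ and the expanders with data $u_s$.
\end{lemma}

\begin{proof}
For a profile, \eqref{densities} gives $\abs{\nabla u}\lesssim\abs x^{-1}$ and
$\abs{\partial_tu}\lesssim(t+\abs x^2)^{-1}$. As $d\geq3$, the map $u$ lies in the
energy space, and it is a weak solution by Lemma~\ref{reduction}. Its initial
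value is $u_{y(\infty)}$ by dominated convergence.

Conversely, let $u$ be an expander, so that $y$ solves \eqref{ODE}. Since
$e^Pf(y)$ is integrable near $-\infty$, the function $e^P\dot y$ has a limit $Q$
there. Finite local energy requires
$\int_{-\infty}^0\dot y^2e^{2m\tau}d\tau<\infty$. If $Q\neq0$, the integrand is
asymptotic to $Q^2e^{-2m\tau}$, which is impossible. Hence $Q=0$, and $y$ is a
profile by Lemma~\ref{bound}. Finally, the condition $y(\infty)=s$ fixes the
additive period.
\end{proof}

For $T,\alpha\in\R$ let $y_{T,\alpha}$ be the solution of \eqref{ODE} with
$$y_{T,\alpha}(T)=\alpha,\qquad\dot y_{T,\alpha}(T)=0 .$$
It satisfies \eqref{est} for $\tau\geq T$. We set
$L_T(\alpha):=y_{T,\alpha}(\infty)$.

\begin{lemma}\label{Neumann}
\begin{enumerate}
\item[(i)] $L_T$ is continuous, and $\abs{L_T(\alpha)-\alpha}\leq2Me^{-2T}$.
\item[(ii)] If $T_i\to-\infty$ and $L_{T_i}(\alpha_i)=s$, then a subsequence of
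$y_{T_i,\alpha_i}$ converges in $C^1_{loc}(\R)$ to a profile with limit $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{est} we have $\abs{y_{T,\alpha}(\tau)-L_T(\alpha)}\leq2Me^{-2\tau}$ for
$\tau\geq T$. So $L_T$ is a uniform limit of continuous functions of $\alpha$,
and (i) follows. In (ii), the Cauchy data at $\tau=0$ are bounded by \eqref{est},
so along a subsequence the solutions converge in $C^1_{loc}$. The inequalities
$p\abs{\dot y}\leq2M$ and $\abs{y-s}\leq2Me^{-2\tau}$ pass to the limit.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{barrier}
Let $\mu\geq m$ and $\phi_\mu(\tau):=\big(1+4(\mu+2)e^{-2\tau}\big)^{\mu/2}$.
Suppose that $\ddot w+p\dot w=cw$ with $c\geq-\mu^2$. Then $\abs w/\phi_\mu$ has
no positive local maximum at a point where $e^{2\tau}>8(\mu-m)$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_\mu$, $z=e^{2\tau}$, $A=4(\mu+2)$ and
$\beta=-\dot\phi/\phi=\mu A/(A+z)$. Then $0<\mu-\beta=\beta z/A<\mu$ and
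$-\dot\beta=2\beta z/(A+z)\leq2\beta z/A$. For $z>8(\mu-m)$ we obtain
\begin{align*}
\frac{\ddot\phi+p\dot\phi+\mu^2\phi}{\phi}
&=(\mu-\beta)^2-\dot\beta-(p-2\mu)\beta\\
&\leq\beta\Big[\frac{(\mu+2)z}A-\frac z2+2(\mu-m)\Big]
=\beta\Big[2(\mu-m)-\frac z4\Big]<0 .
\end{align*}
If $w/\phi$ had a local maximum $\lambda>0$ at such a point, we would have
$w=\lambda\phi$, $\dot w=\lambda\dot\phi$ and $\ddot w\leq\lambda\ddot\phi$ there.
This gives $cw\leq\lambda(\ddot\phi+p\dot\phi)<-\mu^2w$, a contradiction. The
same applies to $-w$.
\end{proof}

\section{The shooting argument: proof of Theorem \ref{main}}

By Lemma~\ref{profiles} we have to count the profiles with a given limit $s$.

\subsection{Proof of (i): existence}
By Lemma~\ref{Neumann}(i) and the intermediate value theorem, $L_T$ takes the
value $s$ for every $T$. Lemma~\ref{Neumann}(ii) then provides a profile with
limit $s$. \qed

\subsection{Proof of (iii): multiplicity}\label{sec:mult}
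We translate the coordinate so that $s^\star=0$. Then $f(0)=0$, and the hypothesis
reads $f'(0)<-m^2$. Every solution of \eqref{ODE} satisfies
$\ddot y+p\dot y=c(y)y$, where $c(y):=f(y)/y$ and $c(0):=f'(0)$. Choose
$\delta_0,\kappa>0$ and $\mu\geq m$ such that
$$c\leq-m^2-2\kappa^2\ \text{ on }[-\delta_0,\delta_0],\qquad
c\geq-\mu^2\ \text{ on }\R .$$
Fix $\tau_0$ with $e^{2\tau_0}>8(\mu-m)$. We measure the distance of a solution
from the equator by
$$\rho(y):=\big(y(\tau_0)^2+\dot y(\tau_0)^2\big)^{1/2}.$$

\begin{prop}\label{annulus}
For every $\delta\in(0,\delta_0]$ there are $\delta'\in(0,\delta)$ and $\eta>0$
such that each $s\in[-\eta,\eta]$ is the limit of a profile $y$ with
$\delta'\leq\rho(y)\leq\delta$.
\end{prop}

Statement (iii) follows by applying the proposition $K$ times, starting with
$\delta_0$ and replacing $\delta$ by $\delta'/2$ each time. The $K$ intervals
$[\delta',\delta]$ are disjoint, so the profiles are different. For $U_K$ we take
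the smallest of the intervals $[-\eta,\eta]$.

\begin{proof}[Proof of Proposition \ref{annulus}]
For $y=y_{T,\alpha}$ with $T<\tau_0$ and $\alpha>0$, let $Z(y)$ be the number of
zeros of $y$ in $(T,\tau_0]$. The constants $j,\delta',T_0,\eta$ chosen below do
not depend on $T$ or $\alpha$.

\medskip\noindent\textbf{Step 1.} \emph{There is $j\in\N$ such that
$\rho(y)=\delta$ implies $Z(y)\leq j$.}

The function $H:=\frac12\dot y^2+F(0)-F(y)$ satisfies
$\dot H=-p\dot y^2\leq-\dot y^2$ and $H(T)\leq F(0)$. Since $c\leq-\frac14$ on
$[-\delta_0,\delta_0]$, we have $F(0)-F(a)\geq a^2/8$ for $\abs a\leq\delta_0$,
and thus $H(\tau_0)\geq\delta^2/8$. It follows that
$$\int_T^{\tau_0}\dot y^2\leq F(0),\qquad\text{and}\qquad
\abs{\dot y}\geq\delta/2\ \text{ at each zero of $y$ in }(T,\tau_0].$$
The derivative $\dot y$ vanishes at $T$ and between any two zeros of $y$. Each
zero therefore contributes at least $(\delta/2)^3$ to the total variation of
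$\dot y^3$. By \eqref{est},
$$Z(y)\,(\delta/2)^3\leq\int_T^{\tau_0}3\dot y^2\abs{\ddot y}\leq9MF(0).$$

\medskip\noindent\textbf{Step 2.} \emph{There are $\delta'\in(0,\delta)$ and
$T_0<\tau_0$ such that $\rho(y)=\delta'$ and $T<T_0$ imply $Z(y)\geq j+2$.}

Choose $\tau_1<\tau_0$ with $q(\tau_1)\leq m^2+\kappa^2$ and put
$T_0:=\tau_1-(j+2)\pi/\kappa$. The zero function solves \eqref{ODE}. By continuous
dependence on the Cauchy data at $\tau_0$, there is $\delta'\in(0,\delta)$ such
that every solution with $\rho(y)\leq\delta'$ satisfies $\abs y\leq\delta_0$ on
$[T_0,\tau_0]$. By \eqref{Liouville}, the function $v=e^{P/2}y$ then solves
$\ddot v=(c(y)+q)v$ with $c(y)+q\leq-\kappa^2$ on $[T_0,\tau_1]$. Sturm's
comparison with $\sin\kappa(\tau-a)$ shows that $v$ has a zero in every interval
$(a,a+\pi/\kappa]\subset(T_0,\tau_1]$.

\medskip\noindent\textbf{Step 3.} \emph{There is $\eta>0$ such that, if
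$y(\tau_0)=0$ and $\delta'\leq\abs{\dot y(\tau_0)}\leq\delta$, then $y(\infty)$
has the sign of $\dot y(\tau_0)$ and $\abs{y(\infty)}\geq\eta$.}

Consider any solution of \eqref{ODE} with such Cauchy data. The function
$\abs y/\phi_\mu$ vanishes at $\tau_0$ and is positive immediately afterwards. By
Lemma~\ref{barrier} it is nondecreasing on $[\tau_0,\infty)$. So $y$ does not
change sign there, and since $\phi_\mu(\infty)=1$,
$$\liminf_{\tau\to\infty}\abs{y(\tau)}\geq
\frac{\abs{y(\tau_0+1)}}{\phi_\mu(\tau_0+1)}>0 .$$
The quotient is a continuous function of $\dot y(\tau_0)$, which ranges over a
compact set. Let $\eta$ be its minimum.

\medskip\noindent\textbf{Step 4.} \emph{Crossing the annulus.}

Fix $T<T_0$. The continuous function $\alpha\mapsto\rho(y_{T,\alpha})$ vanishes at
$\alpha=0$, and by \eqref{est} it tends to infinity with $\alpha$. Hence there is
an interval $[\alpha_1,\alpha_2]\subset(0,\infty)$ on which
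$\delta'\leq\rho\leq\delta$, with $\rho=\delta'$ at $\alpha_1$ and $\rho=\delta$
at $\alpha_2$.

For $\alpha>0$ the vector $(y,\dot y)$ never vanishes, so we can define the
Pr\"ufer angle $\theta_\alpha(\tau)$, continuous in $(\alpha,\tau)$, by
$$(y,\dot y)=(y^2+\dot y^2)^{1/2}\,(\cos\theta_\alpha,-\sin\theta_\alpha),\qquad
\theta_\alpha(T)=0 .$$
The zeros of $y$ are the points where $\theta_\alpha$ is an odd multiple of
$\pi/2$, and at these points
$\dot\theta_\alpha=(\dot y^2-y\ddot y)/(y^2+\dot y^2)=1$. Therefore
$Z(y)=\lfloor\theta_\alpha(\tau_0)/\pi+\frac12\rfloor$, and Steps 1 and 2 give
$$\theta_{\alpha_2}(\tau_0)<(j+\tfrac12)\pi,\qquad
\theta_{\alpha_1}(\tau_0)\geq(j+\tfrac32)\pi .$$
So $\theta_\alpha(\tau_0)$ takes both values $(j+\frac12)\pi$ and $(j+\frac32)\pi$
on $[\alpha_1,\alpha_2]$. The two corresponding solutions vanish at $\tau_0$ with
derivatives of opposite signs. By Step 3, the continuous function $L_T$ takes a
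value $\geq\eta$ and a value $\leq-\eta$ on $[\alpha_1,\alpha_2]$.

Thus, for every $s\in[-\eta,\eta]$ and every $T<T_0$, there is $\alpha$ with
$L_T(\alpha)=s$ and $\delta'\leq\rho(y_{T,\alpha})\leq\delta$. We let
$T\to-\infty$ and apply Lemma~\ref{Neumann}(ii).
\end{proof}

\subsection{Proof of (ii): uniqueness}
The function $g^2$ is periodic and its critical points are nondegenerate. So every
real number lies between the two local minima adjacent to some equator. By (C1)
and Lemma~\ref{stable} we get $f'\geq-m^2$ on $\R$.

Let $y_1,y_2$ be profiles with the same limit. Their difference $w$ satisfies
$$\ddot w+p\dot w=cw,\qquad
c=\int_0^1f'(y_2+\lambda w)\,d\lambda\geq-m^2 .$$
Moreover $w(\infty)=0$, and $\abs w\lesssim1+\abs\tau$ because $\dot w$ is
bounded. Since $\phi_m\geq\max(1,e^{-m\tau})$, the function $\abs w/\phi_m$ tends
to zero as $\tau\to\pm\infty$. By Lemma~\ref{barrier} with $\mu=m$ it has no
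positive maximum on $\R$. Hence $w=0$, and Theorem~\ref{main} is proved. \qed

\section{The variational argument: proof of Theorem \ref{companion}}

Put $W(w):=F(s^\star+w)-F(s^\star)$ and $\Lambda:=\sup\abs{f'}$. Then
$W\geq-F(s^\star)$ and $\abs{W(w)}\leq\frac12\Lambda w^2$. On $H^1(\R)$ we
consider the functional
$$J(v):=\int_\R\Big[\tfrac12\dot v^2+\tfrac12qv^2+e^PW(e^{-P/2}v)\Big]d\tau
\in(-\infty,\infty].$$

\subsection{Existence of a minimiser}
Choose $\tau_2$ with $q(\tau_2)\geq m^2+\Lambda$. The integrand is at least
$$\tfrac12(\dot v^2+m^2v^2)-F(s^\star)\,e^P\,\mathbf 1_{\{\tau\leq\tau_2\}},$$
and the last term is integrable. A minimising sequence is therefore bounded in
$H^1(\R)$. A subsequence converges weakly and locally uniformly, and by Fatou's
lemma its limit $v$ minimises $J$.

Let $w=e^{-P/2}v$. The Euler--Lagrange equation says that $y=s^\star+w$ solves
\eqref{ODE}. From $J(v)<\infty$ we get $\int qv^2<\infty$, and so
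$\int(\dot w^2+w^2)e^P\,d\tau<\infty$. Since
$e^{2m\tau}+e^{d\tau}\lesssim e^P$, changing variables at time $t$ gives
$$\int_{\R^d}\frac{\dot w^2+w^2}{\abs x^2}\,dx\lesssim t^m,\qquad
\int_{\R^d}\frac{\dot w^2}{t^2}\,dx\lesssim t^{m-1},\qquad
\int_{\R^d}w^2\,dx\lesssim t^{d/2}.$$
By \eqref{densities} and $F(y)\lesssim1+w^2$, the map \eqref{ansatz} lies in the
energy space and has initial value $u_{s^\star}$. It is an expander by
Lemma~\ref{reduction}, and it is constant in time only if $v=0$.

\subsection{The minimiser is not zero}
By hypothesis there is $\psi$ with $\psi(0)=0$ and $I(\psi)<0$, see \eqref{I}.
Replacing $\psi$ by the constant $\psi(T)$ on $(-\infty,T]$ increases $I$ by at
most $F(s^\star+\psi(T))e^{2mT}/(2m)$. This tends to zero along a sequence
$T\to-\infty$, because $F(s^\star+\psi)e^{2m\tau}$ is integrable. We may thus
assume that $\psi$ is constant near $-\infty$, and we extend it by zero for
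$\tau>0$. Then $v_a:=e^{P/2}\psi(\cdot+a)$ belongs to $H^1(\R)$, and an
integration by parts gives
$$e^{2ma}J(v_a)=\int_{-\infty}^0\big[\tfrac12\dot\psi^2+W(\psi)\big]
\exp\big(2m\tau+\tfrac14e^{2(\tau-a)}\big)\,d\tau\longrightarrow I(\psi)<0$$
as $a\to\infty$. Hence $J(v)<0=J(0)$ and $v\neq0$. \qed

\begin{thebibliography}{99}

\bibitem{BB} P.~Biernat and P.~Bizo\'n, \emph{Shrinkers, expanders, and the unique
continuation beyond generic blowup in the heat flow for harmonic maps between
spheres}, Nonlinearity 24 (2011), 2211--2228.

\bibitem{Coron} J.-M.~Coron, \emph{Nonuniqueness for the heat flow of harmonic
maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 335--344.

\bibitem{DL} A.~Deruelle and T.~Lamm, \emph{Existence of expanders of the harmonic
map flow}, arXiv:1801.08012.

\bibitem{ER} J.~Eells and A.~Ratto, \emph{Harmonic maps and minimal immersions
with symmetries}, Annals of Mathematics Studies 130, Princeton University Press,
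1993.

\bibitem{GGM} P.~Germain, T.-E.~Ghoul and H.~Miura, \emph{On uniqueness for the
harmonic map heat flow in supercritical dimensions}, Comm. Pure Appl. Math. 70
(2017), 2247--2299.

\bibitem{GR} P.~Germain and M.~Rupflin, \emph{Selfsimilar expanders of the
harmonic map flow}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011),
743--773. Statement numbers refer to arXiv:1010.6259.

\bibitem{Ilmanen} T.~Ilmanen, \emph{Lectures on mean curvature flow and related
equations}, Trieste, 1995; arXiv:2601.21952.

\bibitem{JK} W.~J\"ager and H.~Kaul, \emph{Rotationally symmetric harmonic maps
from a ball into a sphere and the regularity problem for weak solutions of
elliptic systems}, J. Reine Angew. Math. 343 (1983), 146--161.

\bibitem{Li} X.~Li, \emph{Existence of expanding harmonic map flows to
hemispheres}, arXiv:2602.08932.

\bibitem{Naito} Y.~Naito, \emph{An ODE approach to the multiplicity of
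self-similar solutions for semi-linear heat equations}, Proc. Roy. Soc. Edinburgh
Sect. A 136 (2006), 807--835.

\bibitem{SW} Ph.~Souplet and F.~B.~Weissler, \emph{Regular self-similar solutions
of the nonlinear heat equation with initial data above the singular steady state},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 213--235.

\end{thebibliography}
\end{document}
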